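\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\F{\mathcal{F}}
\newcommand\lift{\precsim^{\ast}}
\newcommand\inv{^{-1}}

\begin{document}
\title{A short proof of the structure theorem for groups with a compatible C-relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lehéricy proved that every C-quasi-order on a group is built from ordered and valued groups by lifting and welding. We give a short, self-contained proof. It rests on one observation: if an element is smaller than its inverse, then the initial segment it determines is closed under multiplication.
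\end{abstract}

\section*{Introduction}

C-relations go back to work of Adeleke and Neumann on Jordan groups \cite{Adeleke}. Groups with a compatible C-relation were first studied by Macpherson and Steinhorn \cite{Macstein}, and Delon \cite{Delon} widened the definition by dropping the density axioms. Ordered groups and valued groups both carry such a relation. In \cite{Lehericy}, Lehéricy encoded a compatible C-relation by a quasi-order, called a C-quasi-order, and proved that these two examples account for all others. Namely, the group has a valuation each of whose residue quotients is ordered or valued. The quasi-order is recovered by lifting from these quotients and then merging certain adjacent classes, an operation called welding. The purpose of this paper is to give a simpler proof of that theorem (Theorem \ref{structure} below).

The proof in \cite{Lehericy}, which is the only one we know of, starts from the fibers of the valuation, the type-components. It needs a series of rules for the class of a product, and a theory of quotients by strictly convex subgroups. It then treats the ordered and the valued components separately, showing in each case that the component is the difference of two subgroups, one normal in the other. The valuation is obtained once the components are known to partition the group.

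We start instead from a single set. If $a$ is strictly smaller than $a\inv$, then $P_a=\{x\mid x\precsim a\}$ is a monoid (Lemma \ref{monoid}). It follows that $P_a\cap P_a\inv$ and $P_a\cup P_a\inv$ are groups, and that $P_a$ is the negative cone of an order on their quotient. These groups form a chain, and the valuation just records which members of the chain contain a given element. The valued parts are the gaps left by the ordered ones, so their subgroups require no separate construction. Finally, the lifting turns out to be the intersection of $\precsim$ with the quasi-order of the valuation, and welding can be read off from this.

The axioms of C-quasi-orders, the distinction between types of elements and the notion of welding are all due to Lehéricy. The two groups above are his $G_a$ and $G^a$, and the conclusions of Lemma \ref{groups} and Proposition \ref{ordered} appear in \cite[Section 3.3]{Lehericy} in another form. Our contribution is their derivation from Lemma \ref{monoid} and the construction of the valuation from them. The passage from a monoid to an ordered quotient is classical (see \cite{Fuchs} and \cite[Section 2]{DecaupRond}). Kuhlmann and Lehéricy \cite[Section 3]{BaerKrull} used a cone to attach a group order to a C-quasi-order in which no non-trivial element is equivalent to its inverse. Zaguia \cite{Zaguia} recently obtained a decomposition of a similar shape for partially ordered groups, using modular decomposition. Our proof does not depend on any of these papers.

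Section \ref{prelim} fixes the terminology and Section \ref{cqo} recalls the axioms of C-quasi-orders. The proof occupies Sections \ref{cones} to \ref{main}. In Section \ref{components} we check that our valuation is the one defined in \cite{Lehericy}.

\section{Preliminaries}\label{prelim}

Groups are written multiplicatively and need not be abelian. We put $g^z:=zgz\inv$.

A \textbf{quasi-order} (q.o) is here a reflexive, transitive and total relation $\precsim$. We write $x\sim y$ for $x\precsim y\precsim x$, we write $cl(x)$ for the $\sim$-class of $x$, and $x\precnsim y$ when $y\precsim x$ fails. A set $S$ is an \textbf{initial segment} if $x\precsim t\in S$ implies $x\in S$. It is \textbf{strictly convex} if $s\precnsim x\precnsim t$ with $s,t\in S$ implies $x\in S$. An element $g$ of a quasi-ordered group is \textbf{v-type} if $g\sim g\inv$, \textbf{o$^-$-type} if $g\precnsim g\inv$, and \textbf{o$^+$-type} if $g\inv\precnsim g$.

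An \textbf{ordered group} is a group with a total order invariant under left and right translations. We will obtain orders in the usual way.

\begin{Rem}\label{cone}
Let $P$ be a conjugation-invariant submonoid of a group $U$ with $P\cup P\inv=U$. The relation $gh\inv\in P$ is a q.o on $U$ invariant under translations on both sides, and the class of $1$ is $K:=P\cap P\inv$. Hence $K$ is a normal subgroup, and $gK\leq hK\Leftrightarrow gh\inv\in P$ makes $U/K$ an ordered group.
\end{Rem}

A \textbf{valuation} on $G$ is a map $v$ onto a totally ordered set $\Gamma\cup\{\infty\}$, with largest element $\infty\notin\Gamma$, such that for all $g,h,z\in G$:
\begin{enumerate}[(i)]
\item $v(g)=\infty\Leftrightarrow g=1$;
\item $v(gh\inv)\geq\min(v(g),v(h))$;
\item $v(g)\leq v(h)\Leftrightarrow v(g^z)\leq v(h^z)$.
\end{enumerate}
Then $v(g\inv)=v(g)$, and for $\gamma\in\Gamma$ the sets $G^\gamma:=\{g\mid v(g)\geq\gamma\}$ and $G_\gamma:=\{g\mid v(g)>\gamma\}$ are subgroups. The second is normal in the first, since $v(g)>v(z)$ gives $v(g^z)>v(z^z)=v(z)$.

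Let $K$ be a normal subgroup of a quasi-ordered group $U$. The \textbf{induced q.o} on $U/K$ is given by
\begin{equation}\label{induced}
gK\precsim hK\Leftrightarrow g\in K\vee(h\notin K\wedge g\precsim h),
\end{equation}
provided that the right-hand side depends only on the cosets. In the other direction, let $v$ be a valuation on $G$ and let $\precsim_\gamma$ be a q.o on $G^\gamma/G_\gamma$ for each $\gamma\in\Gamma$. The \textbf{lifting} of this family is the q.o $\lift$ on $G$ given, for $(g,h)\neq(1,1)$, by
\[g\lift h\Leftrightarrow v(g)>v(h)\vee\bigl(v(g)=v(h)=\gamma\wedge gG_\gamma\precsim_\gamma hG_\gamma\bigr).\]

A \textbf{C-relation} is a ternary relation $C$ such that, for all $x,y,z,w$:
\begin{itemize}
\item[$(C_1)$] $C(x,y,z)\Rightarrow C(x,z,y)$;
\item[$(C_2)$] $C(x,y,z)\Rightarrow\neg C(y,x,z)$;
\item[$(C_3)$] $C(x,y,z)\Rightarrow C(w,y,z)\vee C(x,w,z)$;
\item[$(C_4)$] $x\neq y\Rightarrow C(x,y,y)$.
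\end{itemize}
A C-relation on a group is \textbf{compatible} if it is invariant under left and right translations.

\section{C-quasi-orders}\label{cqo}

\subsection{Definition and axioms}

\begin{Def}
A \textbf{C-quasi-order} (C-q.o) on $G$ is a relation of the form $x\precsim y\Leftrightarrow\neg C(x,y,1)$, where $C$ is a compatible C-relation on $G$. The pair $(G,\precsim)$ is then a \textbf{C-q.o.g}.
\end{Def}

The following translation of the axioms is from \cite[Section 2.1]{Lehericy}. We include a proof for completeness.

\begin{Prop}\label{axioms}
A binary relation $\precsim$ on $G$ is a C-q.o if and only if it is a q.o and, for all $x,y,z\in G$:
\begin{itemize}
\item[$(CQ_1)$] $x\neq1\Rightarrow 1\precnsim x$;
\item[$(CQ_2)$] $x\precsim y\Leftrightarrow xy\inv\precsim y\inv$;
\item[$(CQ_3)$] $x\precsim y\Leftrightarrow x^z\precsim y^z$.
\end{itemize}
\end{Prop}

\begin{proof}
The formula $C(x,y,z)\Leftrightarrow\neg(xz\inv\precsim yz\inv)$ matches binary relations bijectively with right-invariant ternary relations. For such a $C$ it is enough to test $(C_1)$--$(C_3)$ at $z=1$ and $(C_4)$ at $y=1$. Then $(C_2)$ says that $\precsim$ is total and reflexive, $(C_3)$ that it is transitive, $(C_4)$ becomes $(CQ_1)$, and $(C_1)$ becomes $(CQ_2)$. Finally, $C$ is left-invariant exactly when it is invariant under conjugation, which is $(CQ_3)$.
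\end{proof}

Conjugating the right-hand side of $(CQ_2)$ by $y\inv$ gives the rule used throughout the paper:
\begin{equation}\label{rule}
x\precsim y\ \Leftrightarrow\ xy\inv\precsim y\inv\ \Leftrightarrow\ y\inv x\precsim y\inv .
\end{equation}

\subsection{Elementary types}

A valuation $v$ gives the compatible C-relation $v(yz\inv)>v(xz\inv)$. Its C-q.o is $x\precsim y\Leftrightarrow v(x)\geq v(y)$, and both are called \textbf{valuational}. A group order gives the compatible C-relation $(y<x\wedge z<x)\vee(y=z\neq x)$. Its C-q.o is
\begin{equation}\label{otype}
x\precsim 1\Leftrightarrow x=1,\qquad x\precsim y\Leftrightarrow x\leq\max(1,y)\quad\text{for }y\neq1,
\end{equation}
and both are called \textbf{order-type}. These two kinds are said to be \textbf{of elementary type}.

\section{Structure of C-q.o.g's}

Fix a C-q.o.g $(G,\precsim)$, and let $N$ be the set of its o$^-$-type elements. For $a\in N$ put
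\[P_a:=\{x\in G\mid x\precsim a\},\qquad K_a:=P_a\cap P_a\inv,\qquad U_a:=P_a\cup P_a\inv .\]
These sets depend only on $cl(a)$. By $(CQ_3)$, $N$ is invariant under conjugation and $(P_a)^z=P_{a^z}$.

\begin{Ex}
In \cite[Example 3.1(b)]{Lehericy}, $G=\Z^2$ and the classes are, in increasing order, $\{(0,0)\}$, the set of all other $(m,n)$ with $m\leq0$, and the lines $m=1$, $m=2$, and so on. Here $N$ is the half-plane $m<0$. For $a\in N$, the set $P_a$ is the half-plane $m\leq0$, while $K_a=\{0\}\times\Z$ and $U_a=G$. The class of $a$ meets $K_a$, which is how welding will show itself.
\end{Ex}

\subsection{The cone of an o$^-$-type element}\label{cones}

\begin{Lem}\label{monoid}
For $a\in N$, the set $P_a$ is a submonoid of $G$.
\end{Lem}

\begin{proof}
We have $1\in P_a$ by $(CQ_1)$. Let $x,y\precsim a$. Each step below is an instance of \eqref{rule}. Since $y\precsim a\inv$, we have $ay\precsim a$.

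If $ay\precsim y$, then $a\precsim y\inv$. Hence $x\precsim y\inv$, and so $xy\precsim y\precsim a$.

If $y\precsim ay$, then $a\inv=y(ay)\inv\precsim(ay)\inv$. Hence $xa\inv\precsim a\inv\precsim(ay)\inv$, and so $xy=(xa\inv)(ay)\precsim ay\precsim a$.
\end{proof}

\begin{Lem}\label{groups}
Let $a,b\in N$.
\begin{enumerate}[(i)]
\item $K_a$ and $U_a$ are subgroups of $G$, and $U_a$ is an initial segment.
\item $P_a\setminus K_a=N\cap cl(a)$.
\item If $a\precnsim b$, then $U_a\subseteq K_b$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) $K_a$ is the group of units of $P_a$. For $U_a$, it remains to see that $x\inv y$ and $yx\inv$ lie in $U_a$ when $x,y\in P_a$. Exchanging $x$ and $y$ inverts both products, so we may assume $x\inv\precsim y\inv$. Then both products are $\precsim y$ by \eqref{rule}, and so lie in $P_a$.

Now let $x\precsim y\in U_a$. If $y\in P_a$, then $x\in P_a$. Otherwise $xy\inv\precsim y\inv\precsim a$, so $x=(xy\inv)y\in U_a$.

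(ii) The set $P_a\setminus K_a$ is defined by $x\precsim a\precnsim x\inv$, so it contains $N\cap cl(a)$. Conversely, any such $x$ is in $N$. The initial segment $U_x$ contains $x\inv$, hence $a$. Thus one of $a,a\inv$ is $\precsim x$, and in either case $a\precsim x$.

(iii) As $a\precnsim b\precnsim b\inv$, the initial segment $U_a$ omits $b$, so $U_a\subseteq P_b$. Taking inverses gives $U_a\subseteq P_b\inv$.
\end{proof}

\begin{Prop}\label{ordered}
For $a\in N$, the group $K_a$ is normal in $U_a$, and $\precsim$ induces an order-type C-q.o on $U_a/K_a$.
\end{Prop}

\begin{proof}
Let $z\in U_a$. Then $a^z\in U_a$ and $a^z\precsim(a^z)\inv$, so $a^z\in P_a$. Hence $(P_a)^z=P_{a^z}\subseteq P_a$. By Remark \ref{cone}, $K_a$ is normal in $U_a$ and the quotient is ordered by $\bar g\leq\bar h\Leftrightarrow gh\inv\in P_a$, where bars denote cosets.

Let $g\in U_a$ and $h\in U_a\setminus K_a$. By Lemma \ref{groups}(ii), there are two cases.
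\begin{itemize}
\item If $\bar h<1$, then $h\sim a$, so $g\precsim h\Leftrightarrow g\in P_a\Leftrightarrow\bar g\leq1$.
\item If $\bar h>1$, then $h\inv\sim a$, so by \eqref{rule} we have $g\precsim h\Leftrightarrow gh\inv\in P_a\Leftrightarrow\bar g\leq\bar h$.
\end{itemize}
Thus $g\precsim h\Leftrightarrow\bar g\leq\max(1,\bar h)$. So \eqref{induced} is well defined and coincides with \eqref{otype}.
\end{proof}

\subsection{The type-valuation}

By Lemma \ref{groups}, the family
\[\F:=\{\{1\}\}\cup\{K_a\mid a\in N\}\cup\{U_a\mid a\in N\}\]
is a chain of subgroups, and conjugation permutes it. Define
\[v(g):=\{H\in\F\mid g\in H\}.\]
The sets $v(g)$ are final segments of $\F$, so inclusion orders them totally. Put $\infty:=v(1)=\F$ and $\Gamma:=v(G\setminus\{1\})$. Then $v$ is a valuation: only $1$ lies in every member of $\F$, we have $v(gh\inv)\supseteq v(g)\cap v(h)$, and $v(g^z)=\{H^z\mid H\in v(g)\}$. We call $v$ the \textbf{type-valuation}. By construction, $v(h)<v(g)$ means that some member of $\F$ contains $g$ but not $h$.

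\begin{Prop}\label{val}
\begin{enumerate}[(a)]
\item For $a\in N$, we have $G^{v(a)}=U_a$ and $G_{v(a)}=K_a$.
\item If $\gamma<\delta$ in $\Gamma$, then $\gamma\leq v(a)\leq\delta$ for some $a\in N$.
\item If $h\precsim g$ and $v(h)<v(g)$, then $h\in N$ and $g\in K_h\cap cl(h)$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) We have $a\in U_a\setminus K_a$. By Lemma \ref{groups}(iii), every member of $\F$ either contains $U_a$ or is contained in $K_a$. So $U_a$ is the smallest member containing $a$, and $K_a$ is the largest member omitting $a$.

(b) Write $\gamma=v(h)$ and $\delta=v(g)$, and take $H\in\F$ containing $g$ but not $h$. Since $g\neq1$, $H$ is $K_a$ or $U_a$ for some $a\in N$. Then $g\in U_a$ and $h\notin K_a$, and (a) applies.

(c) Take $H\in\F$ containing $g$ but not $h$. It is not an initial segment, so $H=K_a$ for some $a\in N$. Then $h\precsim g\precsim a$ and $h\in P_a\setminus K_a$. By Lemma \ref{groups}(ii), $h\in N$ and $h\sim a$. Hence $g\sim h$ and $g\in K_a=K_h$.
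\end{proof}

Since $\precsim$ is total, (c) gives in particular
\begin{equation}\label{monotone}
v(g)>v(h)\Rightarrow g\precsim h .
\end{equation}

\subsection{The structure theorem}\label{main}

We first recall welding from \cite[Section 3.4]{Lehericy}. Let $\lift$ be a C-q.o, with classes $cl^\ast(x)$. For $a$ of o$^-$-type with respect to $\lift$, let $M_a$ be the set of $\lift$-greatest elements of the group $\{x\mid x\lift a\wedge x\inv\lift a\}$. Let $W$ be a conjugation-invariant set of such elements $a$, with $M_a\neq\varnothing$ for each of them. \textbf{Welding} $\lift$ at $W$ merges $M_a$ with $cl^\ast(a)$ for every $a\in W$ and changes nothing else. So the welded relation holds for a pair $(h,g)$ exactly when
\[h\lift g\quad\text{or}\quad h,g\in M_a\cup cl^\ast(a)\text{ for some }a\in W .\]
In \cite{Lehericy} the operation is described for one conjugacy class, and is then performed at every class where it is needed.

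\begin{Thm}[Lehéricy's structure theorem]\label{structure}
Every C-q.o.g $(G,\precsim)$ has a valuation $v:G\to\Gamma\cup\{\infty\}$, namely its type-valuation, with the following properties.
\begin{enumerate}[(i)]
\item The subgroups $G^\gamma$ and $G_\gamma$ are strictly convex for all $\gamma\in\Gamma$.
\item On each quotient $G^\gamma/G_\gamma$, the q.o $\precsim$ induces a C-q.o $\precsim_\gamma$ of elementary type.
\item If $\gamma<\delta$ and both $\precsim_\gamma$ and $\precsim_\delta$ are valuational, then $\precsim_\alpha$ is order-type for some $\alpha$ between $\gamma$ and $\delta$.
\item The lifting $\lift$ of $(\precsim_\gamma)_{\gamma\in\Gamma}$ is a C-q.o, and $\precsim$ is obtained by welding $\lift$ at a possibly empty set $W$.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) By \eqref{monotone}, $x\precnsim t$ implies $v(x)\geq v(t)$.

(ii) If $\gamma=v(a)$ with $a\in N$, then $\precsim_\gamma$ is order-type by Propositions \ref{val}(a) and \ref{ordered}.

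Otherwise the fiber $T:=G^\gamma\setminus G_\gamma$ is disjoint from $N$ and closed under inverses, so all its elements are v-type. For $u\in G_\gamma$ and $h\in T$, we have $u\precsim h\inv$ by \eqref{monotone}, hence $uh\precsim h$ by \eqref{rule}. So any two elements of a coset contained in $T$ are equivalent, and \eqref{induced} defines a q.o $\precsim_\gamma$. Let $w$ send each coset to its $\precsim_\gamma$-class, the classes being ordered in reverse. Then $w$ takes its largest value only at the trivial coset, is invariant under inversion, and satisfies the conjugation axiom by $(CQ_3)$. For $g\precsim h$ in $T$, \eqref{rule} gives $gh\inv\precsim h\inv\sim h$. Together with invariance under inversion, this is the ultrametric inequality. So $w$ is a valuation and $\precsim_\gamma$ is valuational.

(iii) Take $\alpha=v(a)$ with $a$ as in Proposition \ref{val}(b).

(iv) The lifting compares elements of different values by $v$, and elements of the same value by $\precsim$. By \eqref{monotone}, this amounts to
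\begin{equation}\label{intersection}
g\lift h\ \Leftrightarrow\ g\precsim h\ \wedge\ v(g)\geq v(h).
\end{equation}
Thus the q.o $\lift$ is the intersection of two C-q.o's. It inherits $(CQ_1)$--$(CQ_3)$ from them, and so is a C-q.o. Since $v(g\inv)=v(g)$ and $K_a\subseteq G^{v(a)}$, it has the same set $N$ and the same groups $K_a$ as $\precsim$.

Let $W:=\{a\in N\mid K_a\cap cl(a)\neq\varnothing\}$, a conjugation-invariant set, and fix $a\in W$. By Lemma \ref{groups}(ii), $cl(a)$ is the disjoint union of
\[A:=P_a\setminus K_a=N\cap cl(a)\qquad\text{and}\qquad M:=K_a\cap cl(a).\]
The valuation equals $v(a)$ on $A$ and is larger on $M$, so $cl^\ast(a)=A$.

We claim that $M_a=M$. Let $x\in K_a$ and $m\in M$, so that $x\precsim m$. If $v(x)<v(m)$, Proposition \ref{val}(c) would put $x$ in $N\cap cl(a)=A$, which is disjoint from $K_a$. Hence $x\lift m$, and $M\subseteq M_a$. Conversely, if $x\in M_a$, then $a\sim m\precsim x\precsim a$, so $x\in M$. This proves the claim.

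Therefore $M_a\neq\varnothing$ and $M_a\cup cl^\ast(a)=cl(a)$ for all $a\in W$. So the relation obtained by welding $\lift$ at $W$ is contained in $\precsim$. For the reverse inclusion, suppose that $h\precsim g$ holds and $h\lift g$ fails. Then $v(h)<v(g)$ by \eqref{intersection}. Proposition \ref{val}(c) gives $h\in W$ and $g,h\in cl(h)=M_h\cup cl^\ast(h)$, as required.
\end{proof}

\begin{Rem}
In \cite{Lehericy}, item (iii) is printed with $\gamma\leq\delta$. The two values must be taken distinct, since a C-q.o on a non-trivial group cannot be both valuational and order-type.
\end{Rem}

The version for C-relations follows at once.

\begin{Cor}
Let $C$ be a compatible C-relation on $G$, and let $v$ be the type-valuation of its C-q.o. For each $\gamma\in\Gamma$, the formula
\[C_\gamma(fG_\gamma,gG_\gamma,hG_\gamma)\Leftrightarrow fh\inv\notin G_\gamma\wedge\bigl(gh\inv\in G_\gamma\vee C(f,g,h)\bigr)\]
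defines a C-relation of elementary type on $G^\gamma/G_\gamma$. Between two distinct values where it is valuational lies a value where it is order-type.
\end{Cor}

\begin{proof}
By \eqref{induced}, the formula is the negation of $fh\inv G_\gamma\precsim_\gamma gh\inv G_\gamma$. So $C_\gamma$ is the C-relation corresponding to $\precsim_\gamma$.
\end{proof}

\subsection{Type-components}\label{components}

This subsection is not needed for Theorem \ref{structure}. It shows that the name we gave to $v$ agrees with its use in \cite{Lehericy}.

Say that $x$ is between $g$ and $h$ if $g\precsim x\precsim h$ or $h\precsim x\precsim g$. The \textbf{type-component} $T_g$ is defined in \cite{Lehericy} as follows, with $T_1=\{1\}$.
\begin{itemize}
\item For $g\neq1$ of v-type, $T_g$ consists of the v-type $h\neq1$ such that no element between $g$ and $h$ is o$^+$-type.
\item For $g$ of o$^+$-type, $T_g=T_{g\inv}$ consists of the $h$ such that all elements between $g$ and $h$ are o$^+$-type, together with their inverses.
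\end{itemize}
The valuation of \cite{Lehericy} is $g\mapsto T_g$, where, of two distinct components, the one lying $\precsim$-below the other has the larger value. In view of \eqref{monotone}, the next statement identifies it with $v$.

\begin{Prop}
For all $g\in G$, we have $T_g=\{h\in G\mid v(h)=v(g)\}$.
\end{Prop}

\begin{proof}
For $a\in N$, the fiber of $v(a)$ is the union of $P_a\setminus K_a\subseteq N$ and its inverse $U_a\setminus P_a$. All other fibers consist of v-type elements. So it suffices to take $g\precsim h$ in $G\setminus\{1\}$, both o$^+$-type or both v-type, and to show that $h\in T_g$ if and only if $v(g)=v(h)$. Since $g\notin N$, Proposition \ref{val}(c) gives $v(g)\geq v(h)$.

Suppose both are o$^+$-type, and put $a:=h\inv$. If $v(g)=v(h)$, then $g$ and $h$ lie in $U_a\setminus P_a$. This set is a difference of initial segments, so everything between $g$ and $h$ lies in it and is o$^+$-type. If $v(g)>v(h)$, then $g\precsim a\precsim h$, and $a$ is not o$^+$-type.

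Suppose both are v-type. If $v(g)>v(h)$, Proposition \ref{val}(b) gives $a\in N$ with $v(g)\geq v(a\inv)\geq v(h)$. Both inequalities are strict because the types differ, so $g\precsim a\inv\precsim h$ by \eqref{monotone}. Conversely, let $g\precsim x\precsim h$ with $x$ of o$^+$-type. As $g,x\notin N$, Proposition \ref{val}(c) gives $v(g)\geq v(x)\geq v(h)$, and again both inequalities are strict.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Adeleke} S.A. Adeleke and P.M. Neumann, \emph{Primitive permutation groups with primitive Jordan sets}, Journal of the London Mathematical Society 53(2), 1996.

\bibitem{DecaupRond} Julie Decaup and Guillaume Rond, \emph{Preordered groups and valued fields}, arXiv:1912.03928, 2019.

\bibitem{Delon} Françoise Delon, \emph{C-minimal structures without the density assumption}, in Motivic Integration and its Interactions with Model Theory and Non-Archimedean Geometry, Cambridge University Press, 2011.

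\bibitem{Fuchs} László Fuchs, \emph{Partially ordered algebraic systems}, Pergamon Press, 1963.

\bibitem{BaerKrull} Salma Kuhlmann and Gabriel Lehéricy, \emph{A Baer-Krull theorem for quasi-ordered groups}, arXiv:1701.05827, 2017.

\bibitem{Lehericy} Gabriel Lehéricy, \emph{On the structure of groups endowed with a compatible C-relation}, arXiv:1609.01909, 2016.

\bibitem{Macstein} Dugald Macpherson and Charles Steinhorn, \emph{On variants of o-minimality}, Annals of Pure and Applied Logic 79, 165--209, 1996.

\bibitem{Zaguia} Imed Zaguia, \emph{Gallai decomposition of ordered groups: subgroups, quotients, and the $N$-free case}, arXiv:2609.06220, 2026.

\end{thebibliography}
\end{document}
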